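\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pc}{\mathrm{pc}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{On the number of partial cubes and median graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
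We determine, up to a factor $1+o(1)$, the number of partial cubes with $n$ vertices and the number of median graphs, or equivalently CAT(0) cube complexes, with $n$ vertices. The $n$th roots of both numbers are asymptotic to $n/(2\ee\log^2 n)$. The formulas result from a condensation phenomenon: almost every such graph has a vertex of degree about $n/\log n$ that shares a $4$-cycle with all but $O(\log^3 n)$ vertices. We prove a local limit theorem for this degree and describe the whole random graph up to a vanishing error in total variation. As applications we obtain its diameter and its isometric dimension, and we show that almost all partial cubes are lopsided.
\end{abstract}

\section{Introduction and main results}

\subsection{The asymptotic number}

A finite graph is a \emph{partial cube} if it embeds isometrically into a hypercube. That is, its vertices may be identified with finite sets in such a way that $X$ and $Y$ have graph distance $|X\sd Y|$. A connected graph is a \emph{median graph} if, for any three vertices, precisely one vertex lies on a geodesic between each two of them. Every median graph is a partial cube~\cite{Mulder}. We let $\pc_n$ and $\med_n$ denote the numbers of isomorphism classes of partial cubes and of median graphs with $n$ vertices. Define positive numbers $d=d(n)$ and $\nu=\nu(n)$ by
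\begin{equation}\label{eq:d}
d(d+2)^2\ee^{d}=4n^2,\qquad \nu=\frac{2n}{d+2},
\end{equation}
and set
\begin{equation}\label{eq:A}
A_n=\frac{1}{\sqrt{\pi}\,\nu^{3/2}}\left(\frac{\nu}{\ee d}\right)^{n}\exp\left(2\nu+\frac{d^2}{4}+\frac d2\right).
\end{equation}

\begin{theorem}\label{te:count}
As $n\to\infty$,
\[
\pc_n\sim A_n\exp\left(\frac{d^3}{2}\right)\qquad\text{and}\qquad \med_n\sim A_n\exp\left(-\frac{d^3}{6}\right).
\]
The numbers of labelled partial cubes and labelled median graphs with $n$ vertices are asymptotic to $n!\,\pc_n$ and $n!\,\med_n$.
\end{theorem}

Equation~\eqref{eq:d} gives $d=2\log n-3\log\log n-\log 2+o(1)$ and $\nu\sim n/\log n$. Hence
\[
\pc_n^{1/n}\sim\med_n^{1/n}\sim\frac{n}{2\ee\log^2n},\qquad
\frac{\med_n}{\pc_n}=\exp\left(-\Bigl(\frac{16}{3}+o(1)\Bigr)\log^3n\right).
\]

Partial cubes arose in work of Graham and Pollak~\cite{GP} and were characterized by Djokovi\'c~\cite{Djokovic}. They are the graphs of media and of well-graded set families~\cite{EF}, and they include the tope graphs of oriented matroids. Median graphs are the $1$-skeleta of CAT(0) cube complexes~\cite{Chepoi,Roller}, so $\med_n$ also counts these complexes by vertices. We refer to~\cite{BC} for the structure theory of both classes.

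To our knowledge, the best estimates available so far are those that follow from two standard constructions. First, a partial cube is determined by a spanning tree together with the partition of its edges according to the coordinate they change. This bounds $\pc_n$ by $4^n$ times a Bell number, which is $(n/\log n)^n\ee^{O(n)}$. Second, the cliques of any graph form a median graph, the simplex graph of Bandelt and van de Vel~\cite{BvdV}. Imrich, Klav\v zar and Mulder~\cite{IKM} identified triangle-free graphs with a subclass of the median graphs in this way, and counting that subclass yields $\med_n\ge (n/\log^2n)^n\ee^{-O(n)}$. The two bounds differ by a factor $(\log n)^{(1+o(1))n}$. Theorem~\ref{te:count} closes this gap, and most of the work goes into the upper bound.

\subsection{The largest degree and the typical shape}

Let $\mG_n$ be a uniform random unlabelled partial cube with $n$ vertices, and let $\mM_n$ be a uniform random unlabelled median graph with $n$ vertices. We write $\Delta(\cdot)$ for the maximum degree and $h$ for the standard normal density. Set $\sigma=\sqrt{\nu/d}$, so that $\sigma^2\sim n/(2\log^2n)$.

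\begin{theorem}\label{te:llt}
Uniformly for all $\ell\in\mathbb Z$,
\[
\PP(\Delta(\mG_n)=\ell)=\frac1\sigma\left(h\left(\frac{\ell-\nu}{\sigma}\right)+o(1)\right).
\]
The same holds for $\mM_n$.
\end{theorem}

For a graph $H$ on $[v]=\{1,\ldots,v\}$, let $F(H)$ be the partial cube consisting of the empty set, the $v$ singletons, and the edges of $H$. A \emph{connected triple} is a set of three vertices that induces a connected subgraph of $H$. Let $\cT$ be a collection of pairwise disjoint connected triples, and let $\cP$ be a collection of non-empty members of $F(H)$. We form $F(H,\cT,\cP)$ from $F(H)$ by adding the sets in $\cT$ and attaching a pendant vertex to each member of $\cP$. The pendant vertex at $W$ is the set $W\cup\{a_W\}$, where $a_W$ is an element used nowhere else.

We now choose the ingredients at random. Let $V$, $N_1$, $N_2$ be independent integers such that $\PP(V=\ell)$ is proportional to $h((\ell-\nu)/\sigma)$, and $N_1$ and $N_2$ are Poisson distributed with means
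\[
\mu_1=d+\frac{d^2}{2}\qquad\text{and}\qquad\mu_2=\frac{d^3}{2}.
\]
Let $\mH$ be a uniform graph on $[V]$ with $n-1-V-N_1-N_2$ edges. Given $\mH$, choose $\cP$ and $\cT$ independently and uniformly subject to $|\cP|=N_1$ and $|\cT|=N_2$, and put $\mF_n=F(\mH,\cT,\cP)$. We define $\mF_n^*$ in the same way, except that $N_2=0$ and $\mH$ is uniform among the triangle-free graphs. With probability $o(1)$ one of these choices is impossible, and then we let the result be a path.

\begin{theorem}\label{te:shape}
Regarding all graphs as unlabelled, the total variation distances satisfy
\[
d_{\mathrm{TV}}(\mG_n,\mF_n)\to0\qquad\text{and}\qquad d_{\mathrm{TV}}(\mM_n,\mF_n^*)\to0 .
\]
\end{theorem}

The dominance of one vertex is familiar from condensation in simply generated trees and random allocations, see Janson~\cite{Janson}. In our setting that vertex has sublinear degree, and the mass sits in its second neighbourhood.

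The proof has three parts. In Section~\ref{sec:condensed} we explore an arbitrary partial cube by asking a sequence of questions, most of which are answered negatively, in the spirit of Kleitman and Winston~\cite{KW}. The number of questions is essentially the number of paths of length two. It is large only if there are vertices of large degree, whose neighbours carry little information, and this trade-off favours a single such vertex. In Section~\ref{sec:buds} we count the components that remain after the squares at this vertex are removed, and find that only components of size one matter. Section~\ref{sec:proofs} supplies the matching lower bound. Section~\ref{sec:prelim} contains preliminaries, and Appendix~\ref{sec:appendix} contains the estimates we need for sparse graphs.

\subsection{Graph parameters}

The \emph{isometric dimension} $\dim(G)$ of a partial cube $G$ is the number of non-constant coordinates of an isometric embedding into a hypercube. It does not depend on the embedding~\cite{Djokovic}. A family of $n$ sets is \emph{lopsided}, or \emph{ample}, if precisely $n$ sets of coordinates occur as the set of directions of a subcube contained in the family. See Lawrence~\cite{Lawrence} for this notion and~\cite{BCDK} for the equivalence of its definitions.

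\begin{corollary}\label{co:parameters}
With high probability $\mG_n$ is asymmetric and lopsided, has diameter $6$, contains no $3$-cube, and has $2n-2-\dim(\mG_n)$ edges. Moreover, $(\dim(\mG_n)-\nu)/\sigma$ converges in distribution to the standard normal law. The same holds for $\mM_n$. In particular, almost every CAT(0) cube complex with $n$ vertices is two-dimensional.
\end{corollary}

\begin{proof}
By Theorem~\ref{te:shape} it suffices to consider $F(\mH,\cT,\cP)$. The proof of Lemma~\ref{le:lower} shows that with high probability this graph is asymmetric, $\Delta(\mH)\le\log^4n$, and no member of $\cT$ is a triangle of $\mH$. Let $m=n-1-V-N_1-N_2$.

All vertices are sets with at most three elements, and with high probability $\cP$ contains two disjoint edges of $\mH$. So the diameter is $6$. A $3$-cube would consist of the subsets of a triangle in $\cT$, so there is none. There are $V+N_1$ coordinates, which gives the central limit theorem, and there are $V+2m+N_1+2N_2=2n-2-(V+N_1)$ edges. The direction sets of the squares are the edges of $\mH$ and the non-adjacent pairs inside the members of $\cT$. Hence the number of direction sets of subcubes is $1+(V+N_1)+(m+N_2)=n$.
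\end{proof}

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is sufficiently large and $L=\log n$. We have not tried to optimize the numerical exponents.

\subsection{Closing a set of vertices under bigons}

We refer to finite sets as \emph{points} and to their elements as \emph{coordinates}. A partial cube $G$ with a root $o$ is always represented by a family of points with $o=\emptyset$. A path is a geodesic if and only if it changes no coordinate twice. Hence the \emph{interval} $I(X,Y)$, the set of vertices on geodesics from $X$ to $Y$, consists of the vertices $Z$ with $X\cap Y\subseteq Z\subseteq X\cup Y$. Every edge with both ends in $I(X,Y)$ lies on such a geodesic. Two distinct points have at most two common neighbours in the hypercube. We also use the well-known bound
\begin{equation}\label{eq:degsum}
\sum_{w\in V(G)}\deg(w)\le n\log_2n
\end{equation}
for subgraphs of hypercubes with $n$ vertices, see for example~\cite[Sec.~3]{EF}.

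We call a pair $\{X,Y\}$ of vertices a \emph{bigon} if it is joined by precisely two geodesics, these have no inner vertex in common, and one changes the coordinates in the reverse order of the other. The two geodesics are its \emph{sides}. In this case $I(X,Y)$ induces a cycle. Every vertex of $G$ has at most two neighbours on that cycle, because a point outside a subcube has at most one neighbour in it.

The next lemma is a variant of the known fact that the convex cycles of a partial cube generate all of its cycles; compare~\cite{Marc,CKM}.

\begin{lemma}\label{le:closure}
Let $S\subsetneq V(G)$ contain $\emptyset$ and induce a connected subgraph. Suppose that $S$ contains both sides of a bigon whenever it contains one. Then some $Y\in S$ has a neighbour $Y\cup\{a\}$ such that $a$ belongs to no member of $S$.
\end{lemma}

\begin{proof}
We first show that if $S$ contains a geodesic $P$ from $X$ to $Y$, then $I(X,Y)\subseteq S$. We use induction on $\ell=|X\sd Y|$, the case $\ell\le1$ being trivial. Let $J$ be the graph induced by $I(X,Y)\setminus\{X,Y\}$. If one $X$--$Y$ geodesic through a vertex $Z$ of $J$ lies in $S$, then all of them do, by the induction hypothesis for the pairs $X,Z$ and $Z,Y$. Since every edge of $J$ lies on an $X$--$Y$ geodesic, $S$ contains the component of $J$ that meets $P$. So it suffices to check that $\{X,Y\}$ is a bigon if $J$ is disconnected.

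For this we may translate so that $X=\emptyset$. Let $U$ and $W$ lie in different components of $J$. A geodesic between them stays in $I(X,Y)$ and therefore visits $\emptyset$ or $Y$. Thus $U\cap W=\emptyset$ or $U\cup W=Y$. Now let $(U_i)_{0\le i\le\ell}$ and $(W_i)_{0\le i\le\ell}$ be geodesics from $\emptyset$ to $Y$ through different components. Since $|U_i|+|W_{\ell-i}|=\ell$, we obtain $W_{\ell-i}=Y\setminus U_i$ for all $i$. So each of the two geodesics determines the other by reversing the order of the coordinates. Consequently there is no third geodesic, and $\{X,Y\}$ is a bigon.

Next, every shortest path of the subgraph induced by $S$ is a geodesic of $G$. Otherwise it has a minimal subpath $X_0,\ldots,X_k$ that is not a geodesic. The first and last steps of this subpath change the same coordinate, so $X_k\in I(X_0,X_{k-1})$. By the first part, $I(X_0,X_k)\subseteq I(X_0,X_{k-1})\subseteq S$, and the path could be shortened inside $S$. It follows that $I(X,Y)\subseteq S$ for all $X,Y\in S$.

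Finally, some $Y\in S$ has a neighbour $Y\sd\{a\}\notin S$. If $a$ belonged to a member of $S$, then, as $\emptyset\in S$, there would be a $Z\in S$ with $a\in Y\sd Z$. This would give $Y\sd\{a\}\in I(Y,Z)\subseteq S$.
\end{proof}

\subsection{A concave function}

For $0<b<n$ set
\[
\varphi(b)=(n-b)\log\frac{\ee b^2}{2(n-b)}-b\log b+b .
\]
Then
\begin{equation}\label{eq:derivatives}
\varphi'(b)=\frac{2(n-b)}{b}-\log\frac{b^3}{2(n-b)},\qquad
\varphi''(b)=-\frac{2n}{b^2}-\frac3b-\frac1{n-b}\le-\frac6n .
\end{equation}
By~\eqref{eq:d} we have $2(n-\nu)=\nu d$ and $d=\log(\nu^2/d)$. Hence $\varphi'(\nu)=0$, and
\begin{equation}\label{eq:phi}
\varphi(\nu)=n\log\frac{\nu}{\ee d}+2\nu=nL-2n\log L+O(n),\qquad
\varphi(b)\le\varphi(\nu)-\frac{3(b-\nu)^2}{n}.
\end{equation}

We say that a pair of integers $(v,m)$ is \emph{in range} if $v=\nu+O(n^{0.99})$ and $m=n-\nu+O(n^{0.99})$. All estimates for such pairs are uniform once the two implied constants are fixed. Put
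\[
M=\binom v2,\qquad B(v,m)=\frac1{v!}\binom Mm,\qquad \kappa=\frac{\nu d^2}{2}.
\]
Note that $\mu_1=nd/\nu$ and $\mu_2=\kappa d/\nu$. For $(v,m)$ in range and $\varepsilon=n^{-0.01}L$,
\begin{equation}\label{eq:range}
\frac{2m}{v}=d\,(1+O(\varepsilon)),\qquad\frac{2m^2}{v}=\kappa\,(1+O(\varepsilon)),\qquad\frac{m}{M-m}=\frac d\nu\,(1+O(\varepsilon)).
\end{equation}
Since $B(v,m-1)/B(v,m)=m/(M-m+1)$, it follows that
\begin{equation}\label{eq:ratio}
\frac{B(v,m-r)}{B(v,m)}\le\left(\frac{m}{M-m}\right)^{r}\text{ for }0\le r\le m,\qquad
\frac{B(v,m-r)}{B(v,m)}\sim\left(\frac d\nu\right)^{r}\text{ for }r=O(L^4).
\end{equation}

\begin{lemma}\label{le:stirling}
Uniformly for integers $v$ with $|v-\nu|\le n^{0.99}$,
\[
B(v,n-1-v)\,\ee^{\mu_1}\sim\frac{A_n}{\sqrt{2\pi}\,\sigma}\exp\left(-(1+o(1))\frac{(v-\nu)^2}{2\sigma^2}\right).
\]
\end{lemma}

\begin{proof}
Let $m=n-v$. Since $m^3/M^2\to0$, we have $\binom Mm\sim(v^2/2)^m\exp(-m/v-m^2/v^2)/m!$. Stirling's formula and~\eqref{eq:range} give
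\[
B(v,m)\sim\frac{\exp(\varphi(v)-d/2-d^2/4)}{2\pi\sqrt{vm}} .
\]
Using $vm\sim\nu^2d/2$ together with~\eqref{eq:ratio},~\eqref{eq:phi} and~\eqref{eq:A}, we obtain
\[
B(v,m-1)\,\ee^{\mu_1}\sim\frac{\sqrt{2d}}{2\pi\nu^2}\exp\left(\varphi(v)+\frac d2+\frac{d^2}4\right)=\frac{A_n}{\sqrt{2\pi}\,\sigma}\,\ee^{\varphi(v)-\varphi(\nu)}.
\]
By~\eqref{eq:derivatives}, $\varphi''\sim-\sigma^{-2}$ uniformly on the interval in question.
\end{proof}

\section{Almost all partial cubes are condensed}\label{sec:condensed}

The \emph{link} of a vertex $w$ is the graph on the neighbours of $w$ in which two of them are adjacent if they have a common neighbour other than $w$. The \emph{core} of $w$ consists of $w$, its neighbours, and the vertices opposite to $w$ in a $4$-cycle. We call a partial cube with $n$ vertices \emph{condensed} if it has a vertex $o$ such that
\begin{itemize}
\item $|\deg(o)-\nu|\le n^{0.99}$,
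\item every other vertex has degree at most $n^{0.97}$, and
\item at most $n^{0.97}$ vertices lie outside the core of $o$.
\end{itemize}

\begin{proposition}\label{pro:condensed}
There is a constant $c>0$ such that at most $\exp(\varphi(\nu)-cn^{0.97})$ unlabelled partial cubes with $n$ vertices are not condensed.
\end{proposition}

\subsection{Exploration procedure}

Let $G$ be a partial cube with $n$ vertices. A vertex is \emph{heavy} if its degree is at least $n^{0.96}$. By~\eqref{eq:degsum} there are at most $q:=n^{0.05}$ heavy vertices. The \emph{reduced link} $R_w$ arises from the link of $w$ by deleting first the vertices that are heavy in $G$, and then all isolated vertices. We choose as root a vertex $o$ for which the number $k$ of vertices of $R_o$ is maximal, and set
\[
D_0=\deg(o)-k,\qquad D=D_0+\sum_{w\ne o\text{ heavy}}\deg(w).
\]
By the choice of $o$,
\begin{equation}\label{eq:squares}
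\sum_{w\ne o\text{ heavy}}|V(R_w)|^2\le D\min(k,D).
\end{equation}

We grow a connected set $S$ of \emph{known} vertices. The coordinates of the neighbours of $o$ are named $1,\ldots,k+D_0$ in such a way that $R_o$ becomes a fixed representative on $[k]$ of its isomorphism class. Any other coordinate is \emph{unseen} until it occurs in a known vertex, and then receives the smallest unused positive integer as its name. The initial set $S_0$ consists of $\emptyset$, the $k+D_0$ singletons, and the edges of $R_o$. We put $r(G)=n-|S_0|$.

As long as possible, we perform the first applicable step of the following list. In Steps 2--5, ties are broken by a fixed rule that depends only on what has been recorded so far, and all answers are recorded.

\begin{enumerate}
\item Suppose that an untreated heavy vertex $w\ne o$ has a known neighbour. We \emph{treat} $w$ by adding it and all its neighbours to $S$. We record the number of steps performed so far, the point $w$, its neighbours, and which of these belong to $R_w$.
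\item Suppose that two known vertices at distance two have no known common neighbour. We add a common neighbour, and record by one bit which of the two possible points it is.
\item Suppose that $S$ contains a path $Y,W,Y'$ with $W\ne o$, where $W$ is not heavy or $Y,Y'\in V(R_W)$, and that the point $Z=Y\sd W\sd Y'$ is not known and has not been asked about. We ask whether $Z$ is a vertex of $G$, and add it if so.
\item Suppose that a pair of known vertices is joined by a geodesic inside $S$ and has not been asked about. We ask whether it is a bigon whose other side has at least two unknown vertices, and add that side if so.
\item Suppose that a known vertex $Y$ is not marked as exhausted. We ask whether it has a neighbour $Y\cup\{a\}$ with $a$ unseen. If so, we add one such neighbour. Otherwise we mark $Y$ as exhausted.
\end{enumerate}

For each isomorphism class we fix one root and one run of this procedure.

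\begin{lemma}\label{le:decode}
The procedure ends with $S=V(G)$. The isomorphism class of $G$ is determined by $R_o$, $D_0$, the records of Step 1, and the four sequences of bits produced by Steps 2--5.
\end{lemma}

\begin{proof}
Consider a bigon with one side in the final set $S$. If its sides have length at least three, then by Step 4 at most one vertex $Z$ of its cycle is unknown. The two neighbours of $Z$ on the cycle have no other common neighbour, since it would lie on the same induced cycle. As Step 2 does not apply, $Z$ is known.

Otherwise the sides are $Y,W,Y'$, which lies in $S$, and $Y,Z,Y'$. All neighbours of $o$ and of known heavy vertices are known. So we may assume that $Y$ and $Y'$ are not heavy, and then $YY'$ is an edge of $R_W$. If $W=o$, then $Z\in S_0$. If $W\ne o$, then $Z$ is known because Step 3 does not apply.

Thus $S$ contains both sides of a bigon whenever it contains one. Since every vertex of $S$ is exhausted, Lemma~\ref{le:closure} yields $S=V(G)$.

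The listed data allow us to replay the procedure. The times of Step 1 are recorded. At any other time, all known heavy vertices other than $o$ have been treated, so the data read so far determine which of Steps 2--5 is performed and to what it is applied. The next bit then determines the added points. For Step 4 this uses that one side of a bigon determines the other.
\end{proof}

\subsection{Counting the records}

For a graph $R$ and an integer $D\ge0$, let $f(R,D)$ be the sum of $1.01^{r(G)}$ over all unlabelled partial cubes $G$ with $n$ vertices that have $R_o\cong R$ and this value of $D$.

\begin{lemma}\label{le:records}
Let $R$ have $k$ vertices and $m$ edges. Then $f(R,D)=0$ unless $k\le 2n/3$ and $k+D\le n+n^{0.11}$. For every $x\in[1/n,L^5/n]$,
\[
f(R,D)\le x^{k+m-n}\,n^{-0.95D}\exp\left(\frac{1.01\,x}{2}D\min(k,D)+O(n^{0.96}L^6)\right).
\]
\end{lemma}

\begin{proof}
Let $w\ne o$ be heavy. It has at most three neighbours in $S_0$. This is clear if $|w|\ge2$, and if $w$ is a singleton it holds because $w$ is not a vertex of $R_o$. Before $w$ is treated, Steps 2--5 are performed only while $w$ has no known neighbour, and each of them adds at most two neighbours of $w$. Treating another heavy vertex also adds at most two. So at most $2q+3$ neighbours of $w$ are known when it is treated. Altogether, Step 1 adds at least
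\[
D-D_0-q(2q+3)\ge D-D_0-n^{0.11}
\]
vertices. As $|S_0|=1+k+D_0+m$ and $m\ge k/2$, the first assertion follows.

The graph $G$ has at most $n^2$ paths of length two, so there are at most $n^3$ steps. When $w$ is treated, there are therefore at most $n^6$ possibilities for the time, the point $w$, and its degree. The neighbours of $w$ are then determined by the set of seen coordinates that they change. For this set there are at most $(\ee n/\deg(w))^{\deg(w)}\le(\ee n^{0.04})^{\deg(w)}$ possibilities, and for $V(R_w)$ there are at most $2^{\deg(w)}$. Hence, given $D$, the number of possible records of Step 1 is at most $\exp(n^{0.1})(6n^{0.04})^D$. These records and $D$ determine $D_0$.

By~\eqref{eq:degsum} and~\eqref{eq:squares}, Step 3 asks at most
\[
Q=\tfrac12D\min(k,D)+\tfrac12n^{1.96}\log_2n
\]
questions. Step 4 asks at most $n^2$ questions, and Step 5 at most $2n$. We pad the three sequences of answers with negative answers to these maximal lengths. Each use of Step 2 and each positive answer in Steps 3 and 5 adds one vertex. Each positive answer in Step 4 adds at least two. With $u=1.01x$, Lemma~\ref{le:decode} therefore gives
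\[
\sum_G u^{D_0+r(G)}\le\exp(n^{0.1})\,(6n^{0.04})^D\,u^{D-n^{0.11}}\,\frac{(1+u)^{Q+2n}(1+u^2)^{n^2}}{1-2u},
\]
where the sum is over the graphs counted by $f(R,D)$. It remains to note that $1.01^{r(G)}\le x^{k+m-n}u^{D_0+r(G)}$ and $6n^{0.04}u\le n^{-0.95}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:condensed}]
Fix $k\le2n/3$ and $D\le n-k+n^{0.11}$. Let $f_k(D)$ be the sum of $f(R,D)$ over all unlabelled graphs $R$ with $k$ vertices, none of them isolated. By Burnside's lemma,
\begin{equation}\label{eq:burnside}
f_k(D)=\frac1{k!}\sum_{\tau}\ \sum_{R:\,\tau R=R}f(R,D),
\end{equation}
where $\tau$ ranges over the permutations of $[k]$ and $R$ over the graphs on $[k]$ without isolated vertices.

Consider the at most $k!/j!$ permutations with precisely $j$ fixed points, and put $t=k-j$. An invariant graph $R$ consists of an arbitrary graph on the fixed points and an invariant set of $s\ge t/2$ edges that meet moved points. By Lemma~\ref{le:orbits}, for any $x\in[1/n,L^5/n]$ the sum of $x^{|E(R)|}$ over these graphs is at most
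\[
\ee^{xj^2/2}\sum_{s\ge t/2}\ee^t(x\sqrt n)^s\le2\ee^{xj^2/2}n^{-0.24t}.
\]
We combine this with Lemma~\ref{le:records} and $x^t\le n^{-0.99t}$. The contribution of these permutations to~\eqref{eq:burnside} is then at most
\begin{equation}\label{eq:term}
\frac{x^{j-n}}{j!}\,\ee^{xb^2/2}\,n^{-1.23t-0.95D}\,\ee^{O(n^{0.96}L^6)},\qquad\text{where }b=\sqrt{j^2+1.01D\min(k,D)} .
\end{equation}
Here $x$ may be chosen depending on $j$.

We claim that
\begin{equation}\label{eq:b}
j\le b\le j+0.6t+0.47D .
\end{equation}
Indeed, $\min(k,D)\le0.1D+0.9(j+t)$ implies
\[
(j+0.6t+0.47D)^2-b^2\ge0.36t^2-0.345tD+0.1199D^2\ge0 .
\]
The restrictions on $k$ and $D$ now give $b<n$. Define
\[
\Phi(b,x)=(b-n)\log x+\frac{xb^2}{2}-b\log b+b,
\]
with $0\log0=0$. We have $x^{j-b}\le n^{b-j}$ and $1/j!\le(\ee/j)^j\le(\ee/b)^bn^{b-j}$. By~\eqref{eq:b}, the bound~\eqref{eq:term} is therefore at most
\[
\exp\bigl(\Phi(b,x)+O(n^{0.96}L^6)\bigr)\,n^{-0.01(t+D)} .
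\]

We now choose $x$. If $n/L^2\le b\le n/2$, then $x=2(n-b)/b^2$ is admissible and gives $\Phi(b,x)=\varphi(b)$. If $b<n/L^2$, then $x=L^4/n$ gives $\Phi(b,x)\le nL-4n\log L+O(n)$. If $b>n/2$, then $x=1/n$ gives $\Phi(b,x)\le O(n)$. In all three cases~\eqref{eq:phi} yields $\Phi(b,x)\le\varphi(\nu)-3(b-\nu)^2/n$. Consequently, with $b=b(k,t,D)$ as in~\eqref{eq:term},
\begin{equation}\label{eq:master}
f_k(D)\le\exp\bigl(\varphi(\nu)+O(n^{0.96}L^6)\bigr)\sum_{t=0}^k n^{-0.01(t+D)}\exp\left(-\frac{3(b-\nu)^2}{n}\right).
\end{equation}

There are $O(n^3)$ triples $(k,t,D)$. So~\eqref{eq:master} shows that at most $\exp(\varphi(\nu)-cn^{0.97})$ graphs satisfy $r(G)>n^{0.97}$ or $D>n^{0.97}$, for some $c>0$. The same is true of the graphs with $|k-\nu|>n^{0.99}/2$. Indeed, $|b-k|\le t+D$ by~\eqref{eq:b}, so each summand then has $t+D>n^{0.97}$ or $|b-\nu|>n^{0.99}/3$.

All remaining graphs are condensed. We have $k\le\deg(o)\le k+D$, every other vertex has degree at most $\max(n^{0.96},D)$, and the core of $o$ contains $S_0$.
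\end{proof}

\section{Counting condensed partial cubes}\label{sec:buds}

\subsection{The components outside the core}

Let $G$ be a condensed partial cube with $n$ vertices, rooted at its vertex of maximum degree. We identify the link of the root with a graph $H$ on $[v]$, so that $\Delta(H)\le n^{0.97}$ and the core is $F(H)$. The coordinates in $[v]$ are called \emph{old}, and all others \emph{new}. Every singleton in $G$, and every pair of old coordinates in $G$, belongs to $F(H)$. We write $\tr(H)$ for the number of triangles of $H$, and $\ch(H)=\sum_{a\in[v]}\binom{\deg_H(a)}{2}$ for the number of its paths of length two.

A \emph{bud} is a connected component of $G-F(H)$. Its \emph{type} is the family of its points up to renaming the new coordinates. The vertices containing a given new coordinate form a connected set that avoids $F(H)$, so different buds have no new coordinate in common. Hence $G$ is determined by $H$ and the multiset of types of its buds.

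Every bud has a vertex $X$ adjacent to the core. As $F(H)$ is closed under taking subsets, $X=W\cup\{a\}$ for some $W\in F(H)$. If $a$ is new, there are at most $n$ possibilities for $X$ up to renaming. If $a$ is old, then $X$ consists of three old coordinates. A geodesic from $X$ to any of its singletons passes through an edge of $H$, so $X$ is a connected triple, and there are at most $\ch(H)$ possibilities. We call a bud with one vertex a \emph{leaf} in the first case and a \emph{cap} in the second.

\begin{lemma}\label{le:buds}
For given $H$ and $1\le j\le n^{0.97}$, the number of possible types of buds with $j$ vertices is at most $(n+\ch(H))\,(16n^{0.985})^{j-1}$.
\end{lemma}

\begin{proof}
Choose a plane spanning tree of the bud whose root $X_1$ is adjacent to the core, and let $X_1,\ldots,X_j$ be its vertices in depth-first order. There are at most $4^{j-1}$ shapes for the tree and at most $n+\ch(H)$ possibilities for $X_1$. For $i\ge2$, the point $X_i$ arises from its parent by changing one coordinate $a_i$. We name new coordinates in the order of their appearance.

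Call $i\ge2$ \emph{fresh} if $a_i$ is old and belongs to none of $X_1,\ldots,X_{i-1}$. Then $a_i\in X_i$, and $|X_i|\ge3$ because the parent has at least two elements. Call a fresh index $i$ \emph{far}, unless $|X_i|=3$ and $a_i$ is adjacent in $H$ to an element of the parent. For a far index there are at most $n$ possibilities for $a_i$. For any other index there are at most $j+3+2n^{0.97}\le4n^{0.97}$.

We show that at most $(j-1)/2$ indices are far. Let $i$ be far, and let $X'$ be the vertex following $X_i$ on a geodesic from $X_i$ to $\{a_i\}$. Then $a_i\in X'\subset X_i$. Either $|X'|\ge3$, or $X'$ is a pair that is not an edge of $H$. So $X'$ lies in the bud, and $X'=X_{i'}$ for some $i'>i$. The index $i'$ is not fresh, as $X_{i'}\subset X_i$. Moreover $i'$ determines $i$, since $i$ is the largest index at which a coordinate of $X_{i'}$ appears for the first time. Thus $i\mapsto i'$ maps the far indices injectively to indices that are not far.

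There are at most $2^{j-1}$ choices for the set of far indices. For each of them there are at most $(n\cdot4n^{0.97})^{(j-1)/2}=(2n^{0.985})^{j-1}$ choices for $a_2,\ldots,a_j$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{pro:upper}
Uniformly for $|v-\nu|\le n^{0.99}$, the number of condensed unlabelled partial cubes with $n$ vertices and maximum degree $v$ is at most
\[
(1+o(1))\,B(v,n-1-v)\,\ee^{\mu_1+\mu_2}.
\]
The number of median graphs among them is at most $(1+o(1))\,B(v,n-1-v)\,\ee^{\mu_1-d^3/6}$.
\end{proposition}

\begin{proof}
Put $m=n-1-v$ and $x=m/(M-m)$, so that $x=O(L^2/n)$. Let $\cU(v,m')$ be the set of unlabelled graphs with $v$ vertices and $m'$ edges. If the buds have $r\le n^{0.97}$ vertices in total, then $H\in\cU(v,m-r)$. By~\eqref{eq:ratio} we have $B(v,m-r)\le x^rB(v,m)$. For $\gamma\ge0$ define the power series
\[
E_\gamma(\zeta)=\prod_{2\le j\le n^{0.97}}(1-\zeta^j)^{-(n+\gamma)(16n^{0.985})^{j-1}},\qquad
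K_\gamma(\zeta)=(1-\zeta)^{-(n+\gamma)}E_\gamma(\zeta).
\]
If $\ch(H)\le\gamma$, then by Lemma~\ref{le:buds} there are at most $[\zeta^r]K_\gamma(\zeta)$ multisets of types of total size $r$. For $0\le\zeta\le n^{-0.99}$,
\begin{equation}\label{eq:E}
\log E_\gamma(\zeta)=O\bigl((n+\gamma)\,n^{0.985}\zeta^2\bigr).
\end{equation}

Set $\gamma_0=\kappa+n^{0.995}$. We first discard the links with $\ch(H)>\gamma_0$. For these,~\eqref{eq:E} gives
\[
x^r[\zeta^r]K_{\ch(H)}(\zeta)\le\exp\bigl(2x(n+\ch(H))\bigr)\le\exp\bigl(n^{-0.98}(\ch(H)-\kappa)-\tfrac12n^{0.015}\bigr).
\]
We sum over $r$ and $H$ using Lemma~\ref{le:unlabelled}(c). The total is at most $B(v,m)\exp(-n^{0.015}/3)$, which is negligible compared with both asserted bounds.

By Lemma~\ref{le:unlabelled}(a), the links with $\ch(H)\le\gamma_0$ contribute at most
\[
\sum_{r\le n^{0.97}}|\cU(v,m-r)|\,[\zeta^r]K_{\gamma_0}(\zeta)\le(1+o(1))\,B(v,m)\,K_{\gamma_0}(x).
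\]
By~\eqref{eq:range} and~\eqref{eq:E} we have $\log K_{\gamma_0}(x)=(n+\kappa)d/\nu+o(1)=\mu_1+\mu_2+o(1)$. This proves the first bound.

Now suppose that $G$ is a median graph and $\ch(H)\le\gamma_0$. The median of three vertices consists of the coordinates that belong to at least two of them. If $\{a,b,c\}$ is a cap, then the median of $\{a\}$, $\{b\}$ and $\{a,b,c\}$ is $\{a,b\}$. So every cap is a triangle of $H$. Conversely, every triangle of $H$ is the median of its three edges, and is hence a vertex of a bud that is not a leaf. It follows that there are at most $\tr(H)\le n^{0.97}$ types of caps, and that at least $\tr(H)$ vertices lie in buds other than leaves.

We give each vertex of such a bud the weight $1/z$, where $z=n^{-0.005}$. The number of possible multisets of total size $r$ is then at most $z^{\tr(H)}[\zeta^r]K^*(\zeta)$, where
\[
K^*(\zeta)=(1-\zeta)^{-n}\,(1-\zeta/z)^{-n^{0.97}}\,E_{\gamma_0}(\zeta/z).
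\]
Since $x/z=O(L^2n^{-0.995})$, Equation~\eqref{eq:E} yields $\log K^*(x)=nx+O(n^{-0.005}L^5)=\mu_1+o(1)$. Summing over $r$ and $H$ with Lemma~\ref{le:unlabelled}(b) gives at most $(1+o(1))B(v,m)\ee^{-d^3/6}K^*(x)$, which is the second bound.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

We first check that $F(H,\cT,\cP)$ is a partial cube. Let $X$ and $Y$ be distinct members of $F(H)\cup\cT$. Their intersection belongs to $F(H)$, since the members of $\cT$ are disjoint. It can be reached from both $X$ and $Y$ by removing one element at a time inside the family, because each element of a connected triple lies in an edge contained in that triple. So $X$ and $Y$ are joined by a path of length $|X\sd Y|$. Attaching pendant vertices preserves the property of being a partial cube.

The coordinates that belong to at least two out of three given members of $F(H)$ form a clique of $H$. If $H$ is triangle-free, this clique belongs to $F(H)$. In that case $F(H)$ is a median graph, and so is $F(H,\emptyset,\cP)$.

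\begin{lemma}\label{le:lower}
For $|v-\nu|\le n^{0.99}$ there is a set $\mathcal G_v$ of asymmetric unlabelled partial cubes with $n$ vertices and maximum degree $v$ such that $\PP(\mF_n\in\mathcal G_v\mid V=v)\to1$ and
\[
\PP(\mF_n=G\mid V=v)\sim\frac{\ee^{-\mu_1-\mu_2}}{B(v,n-1-v)},
\]
uniformly in $v$ and $G\in\mathcal G_v$. The same holds for $\mF_n^*$ and a set of median graphs, with $\mu_2$ replaced by $-d^3/6$.
\end{lemma}

\begin{proof}
We condition on $V=v$ and write $m=n-1-v-N_1-N_2$. Call an outcome $(\mH,\cT,\cP)$ \emph{good} if $\mH$ is asymmetric,
\[
\max\bigl(N_1,N_2,\Delta(\mH),\tr(\mH)\bigr)\le L^4,\qquad\text{and}\qquad|\ch(\mH)-\kappa|\le n^{0.995}.
\]
By Lemmas~\ref{le:labelled} and~\ref{le:unlabelled}, this event has probability $1-o(1)$. Let $\mathcal G_v$ be the set of isomorphism classes produced by good outcomes.

In a graph from $\mathcal G_v$ the root is the only vertex of degree $v$, and all other degrees are smaller. Its link is $\mH$. Each vertex outside the core is determined by its neighbours in the core, and these neighbourhoods reveal $\cT$ and $\cP$. As $\mH$ is asymmetric, the graph is asymmetric and arises from precisely $v!$ equally likely outcomes.

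A good link has $\ch(\mH)-2\tr(\mH)=\kappa(1+O(n^{-0.005}))$ connected triples, and each meets $O(L^8)$ others. So there are $(1+o(1))\kappa^{N_2}/N_2!$ choices for $\cT$, and the same is true if triangles are excluded. There are $\binom{v+m}{N_1}\sim n^{N_1}/N_1!$ choices for $\cP$. By~\eqref{eq:ratio}, there are $(1+o(1))\,v!\,B(v,n-1-v)(d/\nu)^{N_1+N_2}$ choices for $\mH$. Hence each $G\in\mathcal G_v$ has probability asymptotic to
\[
v!\cdot\ee^{-\mu_1-\mu_2}\frac{\mu_1^{N_1}\mu_2^{N_2}}{N_1!\,N_2!}\cdot\frac{N_1!\,N_2!}{n^{N_1}\kappa^{N_2}}\cdot\frac{(\nu/d)^{N_1+N_2}}{v!\,B(v,n-1-v)}=\frac{\ee^{-\mu_1-\mu_2}}{B(v,n-1-v)} .
\]

For $\mF_n^*$, call an outcome good if $\mH$ is asymmetric and $\max(N_1,\Delta(\mH))\le L^4$. This has probability $1-o(1)$ by Lemma~\ref{le:labelled}(b),(c) and Lemma~\ref{le:unlabelled}(b). The computation is the same, except that the factors involving $N_2$ and $\mu_2$ are absent and the number of choices for $\mH$ is multiplied by $(1+o(1))\ee^{-d^3/6}$.
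\end{proof}

\begin{proof}[Proof of Theorems~\ref{te:count},~\ref{te:llt} and~\ref{te:shape}]
We treat partial cubes. For median graphs one replaces $\mu_2$ by $-d^3/6$ throughout.

Let $g_v$ be the number of condensed unlabelled partial cubes with $n$ vertices and maximum degree $v$. Lemma~\ref{le:lower} gives $|\mathcal G_v|\sim B(v,n-1-v)\ee^{\mu_1+\mu_2}$, and the members of $\mathcal G_v$ are condensed by construction. So Proposition~\ref{pro:upper} and Lemma~\ref{le:stirling} yield
\begin{equation}\label{eq:final}
g_v\sim|\mathcal G_v|\sim\frac{A_n\ee^{\mu_2}}{\sqrt{2\pi}\,\sigma}\exp\left(-(1+o(1))\frac{(v-\nu)^2}{2\sigma^2}\right)
\end{equation}
uniformly for $|v-\nu|\le n^{0.99}$. Since $A_n\ee^{\mu_2}=\exp(\varphi(\nu)+O(L^3))$, Proposition~\ref{pro:condensed} shows that only $o(A_n\ee^{\mu_2}/\sigma)$ partial cubes are not condensed. Summing~\eqref{eq:final} over $v$ gives $\pc_n\sim A_n\ee^{\mu_2}$. Almost all of these graphs lie in some $\mathcal G_v$ and are thus asymmetric, so the labelled count is asymptotic to $n!\,\pc_n$. This proves Theorem~\ref{te:count}. Dividing~\eqref{eq:final} and the bound for non-condensed graphs by $\pc_n$ proves Theorem~\ref{te:llt}.

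Finally, fix $C>0$. By Lemmas~\ref{le:lower} and~\ref{le:stirling}, every $G\in\mathcal G_v$ with $|v-\nu|\le C\sigma$ satisfies $\PP(\mF_n=G,\,V=v)\sim1/\pc_n$, uniformly. These events have total probability $\int_{-C}^Ch(y)\,\mathrm dy+o(1)$. Letting $C\to\infty$ proves Theorem~\ref{te:shape}.
\end{proof}

\appendix

\section{Graphs with logarithmic average degree}\label{sec:appendix}

\subsection{Labelled graphs}

The first estimate in part (b) below is known in a much wider range, see Wormald~\cite{Wormald}.

\begin{lemma}\label{le:labelled}
Let $(v,m)$ be in range, and let $\mH$ be a uniform graph on $[v]$ with $m$ edges. Put $y=n^{-0.98}$ and $z=n^{-0.005}$.
\begin{itemize}
\item[(a)] $\EE\bigl[\ee^{y(\ch(\mH)-\kappa)};\,\Delta(\mH)\le n^{0.97}\bigr]\le\exp(O(n^{0.01}L^2))$.
\item[(b)] Both $\PP(\tr(\mH)=0)$ and $\EE[z^{\tr(\mH)}]$ are asymptotic to $\ee^{-d^3/6}$.
\item[(c)] $\PP(\Delta(\mH)>L^4)\le\ee^{-L^4}$. With high probability, $\tr(\mH)\le L^4$ and $|\ch(\mH)-\kappa|\le n^{0.995}$.
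\end{itemize}
\end{lemma}

\begin{proof}
Let $p=m/M$, and let $\mH_p$ be the binomial random graph on $[v]$ with edge probability $p$. Its most likely number of edges is $m$. So the expectation of a non-negative function of $\mH$ is at most $n^2$ times the corresponding expectation for $\mH_p$. Put $p_\pm=(1\pm n^{-1/3})p$. By Chernoff's bound we may couple the graphs so that $\mH_{p_-}\subseteq\mH\subseteq\mH_{p_+}$ outside an event of probability $\exp(-\Omega(n^{1/3}))$.

(a) Finner's inequality~\cite{Finner} states that $\EE\prod_if_i\le\prod_i(\EE f_i^2)^{1/2}$ if the $f_i$ are non-negative functions of independent variables, each of which enters at most two of the functions. We apply it to the functions $\exp(y\binom{\deg(a)}2)\mathbf 1\{\deg(a)\le n^{0.97}\}$ of $\mH_p$, for $a\in[v]$. Each degree is a binomial variable $\xi$ with mean $2m/v=O(L)$, and
\begin{align*}
\EE\bigl[\ee^{y\xi(\xi-1)};\,\xi\le n^{0.97}\bigr]&\le1+y\,\EE[\xi(\xi-1)]+y^2\,\EE\bigl[\xi^4\exp(n^{-0.01}\xi)\bigr]\\
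&\le1+y(2m/v)^2+O(y^2L^4).
\end{align*}
Hence $\EE[\ee^{y\,\ch(\mH_p)};\,\Delta(\mH_p)\le n^{0.97}]\le\exp(2ym^2/v+o(1))$, and (a) follows from~\eqref{eq:range}.

(b) By~\eqref{eq:range} we have $\binom v3p_\pm^3=d^3/6+o(1)$. Harris' inequality gives
\[
\PP(\tr(\mH_{p_+})=0)\ge(1-p_+^3)^{\binom v3}\sim\ee^{-d^3/6}.
\]
Mark each triple of vertices independently with probability $1-z$. Then $\EE[z^{\tr(\mH_{p_-})}]$ is the probability that no marked triple is a triangle. Janson's inequality~\cite[Sec.~2.2]{JLR} bounds this by $\exp(-\lambda+\delta)$, where $\lambda$ is the expected number of marked triangles and $\delta$ is the expected number of pairs of them that share an edge. Here $\lambda=d^3/6+o(1)$ and $\delta=O(v^4p^5)=o(1)$. The functions $\mathbf 1\{\tr=0\}\le z^{\tr}$ are decreasing, so the coupling proves (b).

(c) We have $\PP(\Delta(\mH_p)>L^4)\le v(\ee vp/L^4)^{L^4}\le n^{-2}\ee^{-L^4}$. In $\mH_{p_\pm}$ the number of triangles has mean $O(L^3)$. The number of paths of length two has mean $\kappa+O(n^{0.99}L^2)$ and variance $O(v^3p^2+v^4p^3)=O(nL^2)$. The remaining claims follow from the inequalities of Markov and Chebyshev and the coupling.
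\end{proof}

\subsection{Symmetries}

\begin{lemma}\label{le:orbits}
Let $v\le n$, and let $\tau$ be a permutation of $[v]$ that moves $t$ points. There are at most $\ee^tn^{s/2}$ sets of $s$ pairs that are $\tau$-invariant and in which every pair contains a moved point.
\end{lemma}

\begin{proof}
Among the pairs containing a moved point, at most $t/2$ are fixed by $\tau$. The others form at most $tn/2$ orbits, each of size at least two. Hence the sum of $n^{-|E|/2}$ over all invariant sets $E$ of such pairs is at most $(1+n^{-1/2})^{t/2}(1+n^{-1})^{tn/2}\le\ee^t$.
\end{proof}

Part (a) of the last lemma is a special case of a theorem of Wright~\cite{Wright}. We also need weighted versions.

\begin{lemma}\label{le:unlabelled}
Let $(v,m)$ be in range, and let $y$ and $z$ be as in Lemma~\ref{le:labelled}.
\begin{itemize}
\item[(a)] $|\cU(v,m)|\sim B(v,m)$, and almost all graphs on $[v]$ with $m$ edges are asymmetric.
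\item[(b)] $\sum_{H\in\cU(v,m)}z^{\tr(H)}\sim B(v,m)\ee^{-d^3/6}$, and almost all triangle-free graphs on $[v]$ with $m$ edges are asymmetric.
\item[(c)] The sum of $\ee^{y(\ch(H)-\kappa)}$ over all $H\in\cU(v,m)$ with $\Delta(H)\le n^{0.97}$ is at most $B(v,m)\exp(O(n^{0.01}L^2))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega(H)$ be one of the functions $1$, $z^{\tr(H)}$ and $\ee^{y(\ch(H)-\kappa)}\mathbf 1\{\Delta(H)\le n^{0.97}\}$. Write $\bar\omega(v,m)$ for its mean over the graphs on $[v]$ with $m$ edges. Every edge of $H$ lies in at most $2\Delta(H)$ paths of length two. So in all three cases $\omega(H)\le2^s\omega(H')$ whenever $H'$ is an induced subgraph of $H$ with $s$ fewer edges, and $\omega(H)\le\exp(n^{0.99})$ whenever $H$ has at most $n$ edges. By Burnside's lemma,
\[
\sum_{H\in\cU(v,m)}\omega(H)=B(v,m)\,\bar\omega(v,m)+\Sigma,\qquad\text{where }\Sigma=\frac1{v!}\sum_{\tau\ne\mathrm{id}}\ \sum_{H:\,\tau H=H}\omega(H).
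\]

At most $n^t$ permutations move precisely $t$ points. An invariant graph consists of $s$ edges that meet moved points, and a graph with $m-s$ edges on the fixed points. By~\eqref{eq:ratio}, with $x=m/(M-m)$, the number of graphs of the latter kind is
\[
\binom{\binom{v-t}2}{m-s}\le\left(1-\frac tv\right)^{2(m-s)}\binom M{m-s}\le\ee^{-2t(m-s)/v}\,x^s\binom Mm .
\]
Lemma~\ref{le:orbits} now gives
\[
\Sigma\le B(v,m)\sum_{t\ge2}\sum_{s\ge0}(\ee n)^t\,(2x\sqrt n)^s\,\ee^{-2t(m-s)/v}\,\bar\omega(v-t,m-s),
\]
where only pairs $(t,s)$ for which such graphs exist are included. We have $2x\sqrt n\le n^{-0.4}$. If $s\le m/4$, then $2(m-s)/v\ge1.4L$. If $s>m/4$, then $t\le v=o(s)$. In both cases the coefficient of $\bar\omega(v-t,m-s)$ is at most $n^{-0.3(t+s)}$.

The terms with $t+s>n^{0.99}$ therefore sum to at most $\exp(-n^{0.99})$. For the other terms $(v-t,m-s)$ is in range, so Lemma~\ref{le:labelled} applies, and their coefficients sum to $O(n^{-0.6})$. This proves (c), and it shows that $\Sigma=o(B(v,m)\bar\omega(v,m))$ for the first two choices of $\omega$. The asymptotic formulas in (a) and (b) follow. So do the statements on asymmetry, because the labelled graphs with a non-trivial automorphism have total weight at most $v!\,\Sigma$.
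\end{proof}

\end{document}
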